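\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hyp}[2]{\medskip\noindent\textbf{#1} (#2).}
\allowdisplaybreaks

\begin{document}

\title[Optimal strong averaging rate without smoothness]
{Optimal strong averaging rate for multi-scale SDEs with non-smooth monotone coefficients driven by L\'evy processes}
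\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the averaging principle for multi-scale stochastic differential equations driven by L\'evy processes holds with the optimal strong order $1/2$, without differentiability of any coefficient and without ellipticity. In the slow variable, the slow drift need only be locally one-sided Lipschitz, and the fast drift may be dissipative only at large distances. Under moment bounds and a mixing condition, the order $1/2$ holds in probability. It holds in every $L^p$ if the averaged equation is Lipschitz stable, and uniformly in time if that equation is contractive. Examples show that monotonicity, mixing and stability cannot be omitted, and that the weak order can also be exactly $1/2$. The proof replaces the Poisson equation by a corrector that is estimated conditionally on the slow noise.
\end{abstract}

\maketitle
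\tableofcontents

\section{Introduction}

\subsection{Background}
This paper concerns the slow-fast system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=b(X^\ep_t,Y^\ep_t)dt+\sigma(X^\ep_t)dW^1_t+\int_{\mathcal Z_1}h_1(X^\ep_{t-},z)\tilde N^1(dz,dt),\\
dY^\ep_t&=\frac1\ep f(X^\ep_t,Y^\ep_t)dt+\frac1{\sqrt\ep}g(X^\ep_t,Y^\ep_t)dW^2_t+\int_{\mathcal Z_2}h_2(X^\ep_{t-},Y^\ep_{t-},z)\tilde N^{2,\ep}(dz,dt),
\end{aligned}\right.
\end{equation}
started at $(x_0,y_0)\in\RR^n\times\RR^m$. Here $W^1,W^2$ are Wiener processes, $\tilde N^1,\tilde N^{2,\ep}$ are compensated Poisson random measures with intensities $\nu_1$ and $\ep^{-1}\nu_2$, and the four noises are independent. The averaging principle, which goes back to Khasminskii \cite{Kh}, says that as $\ep\to0$ the process $X^\ep$ approaches the solution, started at $x_0$, of
\begin{equation}\label{ave}
d\bar X_t=\bar b(\bar X_t)dt+\sigma(\bar X_t)dW^1_t+\int_{\mathcal Z_1}h_1(\bar X_{t-},z)\tilde N^1(dz,dt).
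\end{equation}
Here $\bar b(x)=\int b(x,y)\mu^x(dy)$, and $\mu^x$ is the invariant law of the fast equation with the slow variable frozen at $x$. We take $\sigma$ and $h_1$ independent of $y$, because strong convergence can fail otherwise \cite[Section 4.1]{L10}.

The best strong order that can hold in general is $1/2$. For smooth coefficients it was obtained by Liu \cite{L10,L12}, and it is now usually proved by means of a Poisson equation, see e.g. \cite{B,RSXb}. The work closest to ours is that of Shi, Sun, Wang and Xie \cite[Theorem 2.2]{SSWX}. They proved
\begin{equation}\label{rate}
\EE\sup_{0\le t\le T}|X^\ep_t-\bar X_t|^p\le C\ep^{p/2}
\end{equation}
for \eqref{sys} with monotone drifts of polynomial growth. They require $b\in C^{2,3}$, $f,g,h_2\in C^{3,3}$, and a dissipativity condition that makes the frozen dynamics contract in $L^\ell$ for some $\ell>8$. For Wiener noise, elliptic $g$ and $p=2$, Cheng, Liu and R\"ockner \cite[Section 2.2]{CLR} allowed the monotonicity constant of $b$ to grow with $y$, under comparable smoothness. Recently Kassing and Miwa \cite{KM} obtained order $1/2$ for degenerate fast diffusions without slow noise, assuming bounded derivatives $\partial_x,\partial_y,\partial_x\partial_y,\partial_y^2$ of the coefficients.

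Less is known without smoothness. Under Lipschitz or monotonicity conditions, time discretization gives convergence with no order, or with an order below $1/2$ \cite{LRSX,RSXb,HLL}. For partially dissipative fast drifts, convergence without a rate is proved in \cite{SWX}. R\"ockner, Sun and Xie \cite{RSXa} do reach order $1/2$ for bounded coefficients that are Lipschitz in the slow variable, but they need both noises to be uniformly elliptic Wiener noises; see also \cite{RX}.

We show that neither smoothness nor ellipticity is needed. In particular, \eqref{rate} holds for every $p$ after all the differentiability assumptions of \cite[Theorem 2.2]{SSWX} are deleted and the $L^\ell$ dissipativity is weakened to the usual $L^2$ condition. Our main theorem goes further in three respects.
\begin{itemize}
\item The one-sided Lipschitz constant of $b$ may grow polynomially in both variables. Global stability is required only of the averaged equation, and the order $1/2$ in probability does not need it at all.
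\item Dissipativity of the fast equation is replaced by a mixing condition. This allows double-well potentials and, for elliptic additive fast noise, drifts $b$ that are only H\"older continuous in $y$.
\item The estimate is uniform in time if the moments stay bounded and the averaged equation is contractive. For earlier uniform-in-time results see \cite{CDGOS,SS}.
\end{itemize}
For globally Lipschitz coefficients we also prove \eqref{rate} using only $p$-th moments.

We do not extend the weak order $1$ of \cite[Theorem 2.5]{SSWX}: under our assumptions it is false (Example \ref{ex:weak}). Noises of infinite variance lead to other rates \cite{SXX,YY} and are not considered.

\subsection{Main techniques for the proofs}
\emph{The corrector.} Monotonicity controls $b(X^\ep,Y^\ep)-b(\bar X,Y^\ep)$, so the term to be averaged is $\eta_s=b(\bar X_s,Y^\ep_s)-\bar b(\bar X_s)$. We add to the error $X^\ep_t-\bar X_t$ the process
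\[
U_t=\EE\Big[\int_t^Te^{-(s-t)/\sqrt\ep}\eta_s\,ds\Bigm|\cF_t\Big].
\]
Correctors of this form come from the perturbed test function method of Kurtz \cite{Kur} and Kushner \cite{Kus}. They are semimartingales whatever the regularity of the coefficients.

The main step is the estimate of $U$. Khasminskii's auxiliary process freezes the slow variable at the beginning of a time interval. We freeze it at the \emph{terminal} value $\bar X_s$ of the averaged solution. This value anticipates the slow noise but not the fast noise, so the frozen equation makes sense after conditioning on $(W^1,N^1)$. The fast motion remembers only a time of order $\ep$, during which $\bar X$ moves by $\sqrt\ep$. As a result $|U_t|$ is of size $\ep+\sqrt\ep\,|X^\ep_t-\bar X_t|$. The first argument of $b$ is never varied in this estimate.

\emph{From short intervals to long ones.} It\^o's formula now gives an error of order $\sqrt\ep$ on a short interval, outside an event whose probability is smaller than any power of the length of the interval. We restart the averaged equation on each interval and propagate the local errors by the averaged flow. Optimizing the number of intervals gives a tail bound for the error.

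\subsection{Organization}
Section 2 contains the assumptions, the theorems and the examples. Section 3 collects short-time estimates and facts on the frozen equation. The corrector is studied in Section 4, and the theorems are proved in Section 5. The appendix verifies the mixing condition for two classes of fast equations.

The letters $C$ and $K$ denote constants and exponents that may change from line to line. They may depend on the coefficients, the initial point, the time horizon and the order of the moment considered, but never on $\ep$.

\section{Main results}

\subsection{Notations and assumptions}
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|_{\nu_i,p}$ for the norm of $L^p(\nu_i)$. Polynomial weights are expressed through
\[
\Lambda(a_1,\dots,a_j):=1+|a_1|+\dots+|a_j|.
\]
The measures $\nu_i$ are $\sigma$-finite and all coefficients are Borel. We regard $h_1(x)=h_1(x,\cdot)$ and $h_2(x,y)=h_2(x,y,\cdot)$ as elements of $L^2(\nu_1)$ and $L^2(\nu_2)$. The filtration $(\cF_t)$ satisfies the usual conditions. The four noises are adapted, and their joint increments after time $t$ are independent of $\cF_t$. A strong solution is a measurable function of the initial data and of the noise driving its equation.

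The frozen equation is
\begin{equation}\label{frozen}
dY_t=f(x,Y_t)dt+g(x,Y_t)dW^2_t+\int_{\mathcal Z_2}h_2(x,Y_{t-},z)\tilde N^{2,1}(dz,dt),\qquad Y_0=y.
\end{equation}
We put
\begin{align*}
\cD(x_1,y_1;x_2,y_2):={}&2\langle f(x_1,y_1)-f(x_2,y_2),y_1-y_2\rangle+|g(x_1,y_1)-g(x_2,y_2)|^2\\
&+\|h_2(x_1,y_1)-h_2(x_2,y_2)\|_{\nu_2,2}^2.
\end{align*}
In the following assumptions $k\ge1$ and $L\ge0$ are fixed. The inequalities are required for all values of the variables and all $p\ge2$.

\hyp{A1}{Local monotonicity}
\begin{gather*}
\langle b(x_1,y)-b(x_2,y),x_1-x_2\rangle\le C\Lambda(x_1,x_2,y)^k|x_1-x_2|^2,\\
|\sigma(x_1)-\sigma(x_2)|+\|h_1(x_1)-h_1(x_2)\|_{\nu_1,p}\le C_p\Lambda(x_1,x_2)^k|x_1-x_2|.
\end{gather*}

\hyp{A2}{Growth} The drift $b$ is continuous in $y$, $|b(x,y)|\le C\Lambda(x,y)^k$, and $\|h_1(0)\|_{\nu_1,p}<\infty$.

\hyp{B1}{One-sided Lipschitz condition}
\[
\cD(x_1,y_1;x_2,y_2)\le L|y_1-y_2|^2+C\Lambda(x_1,x_2,y_1)^k|x_1-x_2|^2.
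\]

\hyp{B2}{Frozen moments} Equation \eqref{frozen} has a strong solution $Y^{x,y}$ and an invariant probability measure $\mu^x$, with
\[
\sup_{t\ge0}\EE|Y^{x,y}_t|^p\le C_p\Lambda(x,y)^{K_p},\qquad\int|y|^p\mu^x(dy)\le C_p\Lambda(x)^{K_p}.
\]

\hyp{B3}{Mixing} The function $v(t,x,y):=\EE b(x,Y^{x,y}_t)$ satisfies
\[
|v(t,x,y_1)-v(t,x,y_2)|\le\rho(t)\Lambda(x,y_1,y_2)^k|y_1-y_2|,\qquad t>0,
\]
where $\rho$ is nonincreasing and $\int_0^\infty(t^{-1/2}+t^{1/2})\rho(t)dt<\infty$.

\hyp{M}{Moments} For $0<\ep\le\ep_0\le1$, the pair $(X^\ep,Y^\ep)$ is a c\`adl\`ag adapted solution of \eqref{sys}, not necessarily unique. Equation \eqref{ave} has a pathwise unique strong solution $\bar X^x$ from every $x$. For every $T>0$,
\begin{equation}\label{mom}
\sup_{\ep\le\ep_0}\sup_{t\le T}\|\Lambda(X^\ep_t,Y^\ep_t)\|_p<\infty,\qquad
\sup_{t\le T}\|\bar X^x_t\|_p\le C_{p,T}\Lambda(x)^{K_{p,T}}.
\end{equation}

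We write $\bar X=\bar X^{x_0}$. Assumption B3 can be checked under either of the following conditions, in which $\beta,R>0$.

\hyp{D}{Dissipativity} $\cD(x,y_1;x,y_2)\le-\beta|y_1-y_2|^2$.

\hyp{E}{Dissipativity at large distances} The coefficients $g,h_2$ do not depend on $y$, and $gg^*\ge\beta\,\mathrm{Id}$. The drift $f$ has polynomial growth, is locally Lipschitz in $y$, and satisfies
\[
\langle f(x,y_1)-f(x,y_2),y_1-y_2\rangle\le-\beta|y_1-y_2|^2\quad\text{whenever }|y_1-y_2|\ge R.
\]

\begin{proposition}\label{prop:mix}
Assume \textup{A2, B1, B2} and
\begin{equation}\label{hol}
|b(x,y_1)-b(x,y_2)|\le C\Lambda(x,y_1,y_2)^k|y_1-y_2|^\theta.
\end{equation}
Suppose that \textup{D} holds and $\theta=1$, or that \textup{E} holds and $0<\theta\le1$. Then, after increasing $k$, \textup{B3} holds with $\rho(t)=Ct^{(\theta-1)/2}e^{-\gamma t}$ for some $\gamma>0$. If $\theta=1$ and the weights in \textup{B2} and \eqref{hol} do not involve $x$, then neither does the weight in \textup{B3}.
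\end{proposition}

The proof is given in the appendix.

\subsection{Main results}
We begin with the general theorem.

\begin{theorem}[Strong convergence]\label{thm:main}
Assume \textup{A1, A2, B1--B3} and \textup{M}, and let $0<\ep\le\ep_0$.
\begin{enumerate}
\item[(i)] For all $T,q>0$ there is $C$ such that
\[
\PP\Big(\sup_{t\le T}|X^\ep_t-\bar X_t|>r\sqrt\ep\Big)\le C(\log r)^{-q},\qquad r\ge2.
\]
\item[(ii)] Suppose that for all $T>0$ and $p\ge2$ there are $C,K$ such that
\begin{equation}\label{stab}
\Big\|\sup_{t\le T}|\bar X^{x_1}_t-\bar X^{x_2}_t|\Big\|_p\le C\Lambda(x_1,x_2)^K|x_1-x_2|.
\end{equation}
Then for all $T,p>0$,
\[
\EE\sup_{t\le T}|X^\ep_t-\bar X_t|^p\le C\ep^{p/2}.
\]
\item[(iii)] In addition to \eqref{stab}, suppose that the first bound in \eqref{mom} holds with $T=\infty$ for all moments. Suppose also that, for some $p\ge2$ and some nonincreasing integrable $\varrho:[0,\infty)\to[0,\infty)$,
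\begin{equation}\label{contr}
\|\bar X^{x_1}_t-\bar X^{x_2}_t\|_p\le\varrho(t)\Lambda(x_1,x_2)^K|x_1-x_2|.
\end{equation}
Then $\sup_{t\ge0}\EE|X^\ep_t-\bar X_t|^p\le C\ep^{p/2}$.
\end{enumerate}
\end{theorem}

The next statement involves only the coefficients.

\begin{theorem}[Monotone coefficients]\label{thm:mono}
Let $b$ and $f$ be continuous, and let $b$ have polynomial growth. Let $\sigma$ be Lipschitz, and let $h_1$ be a Lipschitz map into $L^p(\nu_1)$ for every $p\ge2$. Suppose that \textup{D} or \textup{E} holds and that, for some $\vartheta\in[0,1)$ and all $p\ge2$,
\begin{gather}
\langle b(x_1,y)-b(x_2,y),x_1-x_2\rangle\le C\Lambda(y)^k|x_1-x_2|^2,\label{m1}\\
|b(x,y_1)-b(x,y_2)|\le C\Lambda(y_1,y_2)^k|y_1-y_2|,\label{m2}\\
\cD(x_1,y_1;x_2,y_2)\le L|y_1-y_2|^2+C\Lambda(y_1)^k|x_1-x_2|^2,\label{m3}\\
\langle b(x,y),x\rangle\le C|x|^2+C\Lambda(y)^k,\qquad\langle f(x,y),y\rangle\le C-\beta|y|^2,\label{m4}\\
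|g(x,y)|+\|h_2(x,y)\|_{\nu_2,p}\le C_p\Lambda(y)^\vartheta.\label{m5}
\end{gather}
Then \eqref{sys} and \eqref{ave} have unique strong solutions, and \eqref{rate} holds for all $T,p>0$ and $0<\ep\le1$.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 2.2]{SSWX} imply those of Theorem \ref{thm:mono}, with condition D. For systems of the form \eqref{sys}, so do the hypotheses of the optimal rate theorem in \cite[Section 2.2]{CLR}. The results of \cite{RSXa,RX} are not contained in ours, since they use ellipticity to treat H\"older drifts that are not one-sided Lipschitz.
\end{remark}

For Lipschitz coefficients no higher moments are needed.

\begin{theorem}[Lipschitz coefficients]\label{thm:lip}
Fix $p\ge2$ and $T>0$. Let $b,\sigma,f,g$ be Lipschitz, let $h_i$ be a Lipschitz map into $L^2(\nu_i)\cap L^p(\nu_i)$ for $i=1,2$, and assume \textup{D}. If $p>2$, assume also that $\sup_{\ep\le1}\sup_{t\le T}\EE|Y^\ep_t|^p<\infty$. Then \eqref{rate} holds for $0<\ep\le1$.
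\end{theorem}

\subsection{Examples}
The first example gives applications, and the other three show the limits of the results. Coefficients that are not mentioned are zero. Superscripts $1,2$ on $x,y,X,Y$ denote coordinates.

\begin{example}
Let $n=m=1$, $\alpha\in(0,1)$, and $\int_\RR|z|^p\nu_i(dz)<\infty$ for all $p\ge2$. Theorem \ref{thm:mono}, with condition E, applies to
\begin{gather*}
b(x,y)=x-x^3-\sgn(x)(|x|\wedge1)^\alpha|y|+|y|^3,\qquad\sigma(x)=|x|,\\
f(x,y)=|\sin x|+y-y^3,\qquad g=1,\qquad h_1=h_2=z.
\end{gather*}
The order is $1/2$ however small $\alpha$ is.

Next take $b(x,y)=-2x-x^3y^2+y$, $f(x,y)=\arctan x-y$, $\sigma=1$ and $g=\sqrt2$. Condition \eqref{m2} fails. However, $\mu^x=N(\arctan x,1)$, so
\[
\bar b(x)=-2x-x^3(1+\arctan^2x)+\arctan x,\qquad\bar b'\le-1.
\]
Since $yf\le C-y^2/2$ and $xb\le-x^2+y^2$, all moments are bounded uniformly in $t$ and $\ep$. Hence Theorem \ref{thm:main}(iii) applies for every $p$.
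\end{example}

\begin{example}[The order, and the role of B3]\label{ex:weak}
Let $n=m=2$, $x_0=y_0=0$, $0<\theta<2$, and
\[
dX^1=dW^1,\qquad dX^2=|Y^1-Y^2|^\theta dt,\qquad dY^i=\frac i\ep(X^1-Y^i)dt\quad(i=1,2).
\]
Then $\mu^x=\delta_{(x^1,x^1)}$ and $\bar b=0$. Moreover,
\[
Y^2_t-Y^1_t=\int_0^t\big(e^{-(t-s)/\ep}-e^{-2(t-s)/\ep}\big)dW^1_s
\]
is a centered Gaussian variable with variance $\ep\int_0^{t/\ep}(e^{-u}-e^{-2u})^2du$. Therefore
\[
\EE X^2_1-\EE\bar X^2_1\sim c_\theta\,\ep^{\theta/2},\qquad c_\theta>0.
\]
For $\theta=1$, Theorems \ref{thm:main}(ii) and \ref{thm:lip} apply, and both the strong and the weak order are exactly $1/2$. For $1<\theta<2$ the coefficients are $C^1$, and the weak order is still below $1$. For $\theta<1$, every hypothesis of Theorem \ref{thm:main}(ii) except B3 holds, and \eqref{rate} fails.
\end{example}

\begin{example}[The role of monotonicity]
Let $\chi(r)=\sgn(r)|r|^\alpha$ with $0<\alpha<1/4$, let $x_0=0$, $y_0=0$, and consider
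\[
dX^1=(Y-\chi(X^1))dt,\qquad dX^2=\chi(X^1)Ydt,\qquad dY=-\ep^{-1}Ydt+\ep^{-1/2}dW^2.
\]
The drift $b$ is locally H\"older continuous, $\bar b(x)=(-\chi(x^1),0)$ is monotone, and $\bar X=0$. Every hypothesis of Theorem \ref{thm:main}(ii) holds except the first inequality of A1. By the chain rule,
\[
X^2_1=\frac{|X^1_1|^{1+\alpha}}{1+\alpha}+\int_0^1|X^1_t|^{2\alpha}dt.
\]
For $j\ge1$, the event that $Y\ge1$ on $[j\ep,(j+1)\ep]$ has probability bounded below, uniformly in $j$ and $\ep$. On this event and for small $\ep$, we have $dX^1/dt\ge1/2$ whenever $|X^1|\le\ep/8$. So $|X^1|>\ep/8$ during at least half of that time interval. Thus $\EE X^2_1\ge c\,\ep^{2\alpha}$, and \eqref{rate} fails.
\end{example}

\begin{example}[The role of stability]
Let $x_0=0$, $y_0=1$, $\ep\le1/2$, and
\[
dX^1=dW^1,\qquad dX^2=\big((X^1)^4\sin X^2+Y\big)dt,\qquad dY=-\ep^{-1}Ydt.
\]
The coefficients are smooth, Theorem \ref{thm:main}(i) applies, and $\bar X^2=0$. Suppose that $X^2<1$ on $[0,1]$. Then $\sin X^2\ge X^2/2\ge0$ on this interval, and $X^2_\ep\ge\ep/2$. Put $G=2\int_{1/2}^1W^1_tdt$. Jensen's inequality gives
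\[
1>X^2_1\ge\frac\ep2\exp\Big(\frac12\int_{1/2}^1(W^1_t)^4dt\Big)\ge\frac\ep2e^{G^4/4}.
\]
Since $G$ is a nondegenerate Gaussian variable,
\[
\PP\Big(\sup_{t\le1}|X_t-\bar X_t|\ge1\Big)\ge\PP\big(G^4\ge4\log(2/\ep)\big)\ge e^{-C\sqrt{\log(1/\ep)}}.
\]
So without \eqref{stab} there need not be a positive order in any $L^p$.
\end{example}

\section{Preliminaries}
From here to the end of Section 5.1 we assume A1, A2, B1--B3 and M. We drop the superscript $\ep$ and put $\lambda=\ep^{-1/2}$.

\subsection{A priori estimates}\label{sec:set}
Fix an interval $I=[t_0,t_1]$ of length $|I|\le1$. Let $\xi$ solve \eqref{ave} on $I$ with an $\cF_{t_0}$-measurable initial value, and set
\[
Z_t=X_t-\xi_t,\qquad\zeta_t=|Z_t|+\sqrt\ep,\qquad\Gamma_t=\Lambda(X_t,Y_t,\xi_t).
\]
We suppose that
\begin{equation}\label{mq}
\sup_{t\in I}\|\Gamma_t\|_q\le m_q<\infty\quad\text{for all }q\ge2.
\end{equation}
Constants may depend on the numbers $m_q$, but not otherwise on $I$, $\xi$ or $\ep$. We have
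\begin{equation}\label{Z}
dZ_t=(D_t+\eta_t)dt+dS_t,
\end{equation}
where
\begin{gather*}
D_t=b(X_t,Y_t)-b(\xi_t,Y_t),\qquad\eta_t=b(\xi_t,Y_t)-\bar b(\xi_t),\\
S_t=\int_{t_0}^t(\sigma(X_s)-\sigma(\xi_s))dW^1_s+\int_{t_0}^t\int_{\mathcal Z_1}(h_1(X_{s-},z)-h_1(\xi_{s-},z))\tilde N^1(dz,ds).
\end{gather*}
By A2 and B2, $|D_t|+|\eta_t|+|\bar b(\xi_t)|\le C\Gamma_t^K$.

We use the Burkholder--Davis--Gundy (BDG) inequality and Kunita's inequality \cite[Theorem 4.4.23]{A}. For $q\ge2$ and predictable $H,H'$ they give
\begin{equation}\label{kunita}
\EE\sup_t\Big|\int_0^tH\,dW^1+\int_0^t\!\!\int H'd\tilde N^1\Big|^q
\le C\EE\Big[\Big(\int(|H_s|^2+\|H'_s\|_{\nu_1,2}^2)ds\Big)^{q/2}+\int\|H'_s\|_{\nu_1,q}^qds\Big].
\end{equation}
Multiplying the integrands by indicators gives the conditional version.

\begin{lemma}\label{lem:apriori}
For $p,q\ge2$ and $t\le u$ in $I$,
\begin{gather}
\big\|\sup\nolimits_I\zeta\big\|_q\le C,\label{a1}\\
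\big\|\EE[|\xi_u-\xi_t|^q\mid\cF_t]\big\|_p\le C(u-t),\label{a2}\\
\|\zeta_u/\zeta_t\|_q\le C(1+\lambda(u-t)).\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{a1} follows from \eqref{mq}--\eqref{kunita} and the polynomial growth of the slow coefficients. Since $u-t\le1$, the conditional form of \eqref{kunita} and Jensen's inequality give
\[
\EE[|\xi_u-\xi_t|^q\mid\cF_t]\le C\EE\Big[\int_t^u\Gamma_r^Kdr\Bigm|\cF_t\Big].
\]
This proves \eqref{a2}.

For \eqref{a3}, let $h=u-t$ and $F(q)=\sup_{t\le r\le u}\|Z_r/\zeta_t\|_q$. The factor $\zeta_t^{-1}$ is $\cF_t$-measurable and at most $\lambda$. Hence $F(q)\le C\lambda$, and the factor can be moved inside stochastic integrals over $[t,u]$. By \eqref{Z}, \eqref{kunita}, A1 and H\"older's inequality,
\[
F(q)\le1+C\lambda h+Ch^{1/q}\sup_{t\le r\le u}\|\Gamma_r^kZ_r/\zeta_t\|_q\le1+C\lambda h+Ch^{1/q}F(q')
\]
whenever $2\le q<q'$. We may assume that $q$ is an integer. Apply this inequality $2q$ times, along the exponents $q,q+\frac12,\dots,2q$. Each step contributes a factor at most $Ch^{1/(2q)}$, so
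\[
F(q)\le C(1+\lambda h)+ChF(2q)\le C(1+\lambda h).\qedhere
\]
\end{proof}

\subsection{The frozen equation}
It\^o's formula, B1 and B2 give pathwise uniqueness for \eqref{frozen}, and
\begin{equation}\label{cont}
\|Y^{x_1,y_1}_t-Y^{x_2,y_2}_t\|_2\le C|y_1-y_2|+C\Lambda(x_1,x_2,y_1)^K|x_1-x_2|,\qquad t\le1.
\end{equation}
By A2 and B2, $|v(t,x,y)|\le C\Lambda(x,y)^K$. From \eqref{cont}, the continuity of $b(x,\cdot)$ and uniform integrability, we get
\begin{equation}\label{vzero}
v(t,x,y')\to b(x,y)\quad\text{as }(t,y')\to(0,y).
\end{equation}
Since $\bar b(x)=\int v(t,x,y')\mu^x(dy')$, assumption B3 gives
\begin{equation}\label{erg}
|v(t,x,y)-\bar b(x)|\le C\rho(t)\Lambda(x,y)^K.
\end{equation}
In particular, $\bar b(x)=\lim_{t\to\infty}v(t,x,0)$ is Borel.

Let $(\cH_t)$ be the usual augmentation of the filtration generated by $\cF_t$ and the \emph{entire} slow noise $(W^1,N^1)$. The increments of $(W^2,N^{2,\ep})$ after time $t$ are independent of $\cH_t$. So the second equation of \eqref{sys} is also a stochastic equation in $(\cH_t)$, in which $X$ enters as an adapted c\`adl\`ag input. Since $\xi$ is a strong solution, $\xi_s$ is $\cH_{t_0}$-measurable for every $s\in I$.

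\begin{lemma}\label{lem:step}
Let $r<r'=r+\ep\Delta$ belong to $I$, where $\Delta\le1$. Let $a$ be an $\cH_r$-measurable random vector with moments of all orders. Let $\hat Y$ solve the fast equation of \eqref{sys} on $[r,r']$, with $X$ replaced by $a$ and with $\hat Y_r=Y_r$. Then for $\tau\ge0$ and $t\le r$,
\begin{gather}
\EE[v(\tau,a,\hat Y_{r'})\mid\cH_r]=v(\tau+\Delta,a,Y_r),\label{markov}\\
\EE[|Y_{r'}-\hat Y_{r'}|^2\mid\cF_t]\le\frac C\ep\int_r^{r'}\EE[\Lambda(X_u,a,Y_u)^k|X_u-a|^2\mid\cF_t]du.\label{step}
\end{gather}
\end{lemma}

\begin{proof}
Given $\cH_r$, the process $\hat Y_{r+\ep\,\cdot}$ has the law of $Y^{x,y}$ with $(x,y)=(a,Y_r)$. The semigroup property gives \eqref{markov}. By It\^o's formula in $(\cH_t)$ and B1, the process
\[
u\mapsto e^{-L(u-r)/\ep}|Y_u-\hat Y_u|^2-\frac C\ep\int_r^u\Lambda(X_s,a,Y_s)^k|X_s-a|^2ds
\]
is a local supermartingale that vanishes at $u=r$. Localization and Fatou's lemma give \eqref{step}, because $\cF_t\subset\cH_r$ and $e^{L\Delta}\le e^L$.
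\end{proof}

\section{A corrector for non-smooth coefficients}
We keep the setting of Section \ref{sec:set}. The following estimate takes the place of the regularity theory for the Poisson equation.

\begin{proposition}\label{prop:key}
For $p\ge2$ and $t<s$ in $I$,
\[
\big\|\zeta_t^{-1}\EE[\eta_s\mid\cF_t]\big\|_p\le C\Big[\lambda\rho\Big(\frac{s-t}\ep\Big)+1+\lambda(s-t)\Big].
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: a telescoping sum.} Put $a=\xi_s$, and define
\[
\tau_0=\frac{s-t}\ep,\qquad\Delta_j=1\wedge\frac{\tau_j}2,\qquad\tau_{j+1}=\tau_j-\Delta_j,\qquad r_j=s-\ep\tau_j.
\]
Then $r_0=t$ and $r_j\uparrow s$. Let $\hat Y^j$ be the process of Lemma \ref{lem:step} on $[r_j,r_{j+1}]$.

Almost surely $Y_{s-}=Y_s$. By \eqref{vzero} and the moment bounds, $v(\tau_j,a,Y_{r_j})\to b(a,Y_s)$ in every $L^p$. Using \eqref{markov}, we obtain
\begin{equation}\label{tele}
\EE[\eta_s\mid\cF_t]=\EE[v(\tau_0,a,Y_t)-\bar b(a)\mid\cF_t]+\sum_{j\ge0}T_j,
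\end{equation}
where
\[
T_j=\EE\big[v(\tau_{j+1},a,Y_{r_{j+1}})-v(\tau_{j+1},a,\hat Y^j_{r_{j+1}})\bigm|\cF_t\big].
\]
By \eqref{erg}, the first term on the right of \eqref{tele}, divided by $\zeta_t$, has $L^p$ norm at most $C\lambda\rho(\tau_0)$.

\textbf{Step 2: the estimate of $T_j$.} For $u\in[r_j,r_{j+1}]$ we have $X_u-a=Z_u+\xi_u-\xi_s$. Hence
\[
\Lambda(X_u,a,Y_u)^k|X_u-a|^2\le2\Lambda(X_u,a,Y_u)^k|Z_u|^2+C\Gamma_u^k|\xi_s-\xi_u|^2+C|\xi_s-\xi_u|^{k+2}.
\]
For the first term we use H\"older's inequality and \eqref{a3}. For the other two we condition first on $\cF_u$, and then use \eqref{a2}, $s-u\le\ep\tau_j$ and $\zeta_t^{-2}\le\ep^{-1}$. This gives
\[
\big\|\zeta_t^{-2}\EE[\Lambda(X_u,a,Y_u)^k|X_u-a|^2\mid\cF_t]\big\|_p\le C(1+\lambda(s-t))^2+C\tau_j.
\]
By B2 and \eqref{mq}, the moments of $\Lambda(a,Y_{r_{j+1}},\hat Y^j_{r_{j+1}})$ are bounded uniformly in $j$. So B3, the conditional Cauchy--Schwarz inequality and \eqref{step} yield
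\begin{align*}
\|\zeta_t^{-1}T_j\|_p&\le C\rho(\tau_{j+1})\big\|\zeta_t^{-2}\EE[|Y_{r_{j+1}}-\hat Y^j_{r_{j+1}}|^2\mid\cF_t]\big\|_p^{1/2}\\
&\le C(1+\lambda(s-t))\,\rho(\tau_{j+1})\sqrt{\Delta_j}\,(1+\sqrt{\tau_j}).
\end{align*}

\textbf{Step 3: summation.} The interval $[\tau_{j+2},\tau_{j+1}]$ has length $\Delta_{j+1}\ge\Delta_j/2$. Each of its points $r$ satisfies $r\le\tau_j\le4r$ and $\rho(\tau_{j+1})\le\rho(r)$. Also $\Delta_j^{-1/2}\le1+\sqrt{2/r}$. Therefore
\[
\sum_{j\ge0}\rho(\tau_{j+1})\sqrt{\Delta_j}\,(1+\sqrt{\tau_j})\le C\int_0^\infty(r^{-1/2}+r^{1/2})\rho(r)dr<\infty.
\]
Inserting these bounds in \eqref{tele} proves the proposition.
\end{proof}

We now define the corrector by
\begin{equation}\label{U}
U_t=\EE\Big[\int_t^{t_1}e^{-\lambda(s-t)}\eta_s\,ds\Bigm|\cF_t\Big],\qquad t\in I.
\end{equation}
The process $e^{-\lambda t}U_t+\int_{t_0}^te^{-\lambda s}\eta_sds$ is an $(\cF_t)$-martingale. So $U$ has a c\`adl\`ag version, and
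\begin{equation}\label{dU}
dU_t=(\lambda U_t-\eta_t)dt+dM_t
\end{equation}
for an $(\cF_t)$-martingale $M$ with $M_{t_0}=0$. If $\sup_I\|\eta_s\|_p<\infty$, then $\sup_I|U|$ and $\sup_I|M|$ belong to $L^p$, by Doob's inequality. Adding \eqref{Z} and \eqref{dU} removes $\eta$:
\begin{equation}\label{ZU}
d(Z_t+U_t)=(D_t+\lambda U_t)dt+dS_t+dM_t.
\end{equation}

\begin{proposition}\label{prop:U}
Define the c\`adl\`ag adapted process $\Theta$ by $|U_t|=\sqrt\ep\,\Theta_t\zeta_t$. Then
\[
\sup_{t\in I}\|\Theta_t\|_p\le C\quad\text{for every }p\ge2.
\]
Moreover, there is a random variable $\kappa\ge0$, with $\|\kappa\|_p\le C\ep^{1/4}$ for every $p\ge2$, such that
\begin{equation}\label{kappa}
|U_t|\le\kappa\sup_{t_0\le r\le t}\zeta_r\quad\text{for all }t\in I.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:key},
\[
\|U_t/\zeta_t\|_p\le C\int_0^\infty e^{-\lambda h}\big(\lambda\rho(h/\ep)+1+\lambda h\big)dh\le C(\lambda\ep+\lambda^{-1})\le C\sqrt\ep.
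\]
This is the bound on $\Theta$.

Divide $I$ into at most $2/\ep$ intervals $[u_i,u_{i+1}]$ of length at most $\ep$. For $t\in[u_i,u_{i+1}]$, the definition \eqref{U} gives
\[
\frac{|U_t|}{\zeta_{u_i}}\le\EE\Big[\lambda\int_{u_i}^{u_{i+1}}|\eta_s|ds+\sqrt\ep\,\Theta_{u_{i+1}}\frac{\zeta_{u_{i+1}}}{\zeta_{u_i}}\Bigm|\cF_t\Big].
\]
By \eqref{a3} and Doob's inequality, $\kappa_i:=\sup_{[u_i,u_{i+1}]}|U|/\zeta_{u_i}$ satisfies $\|\kappa_i\|_p\le C\sqrt\ep$. Then $\kappa=\max_i\kappa_i$ satisfies \eqref{kappa}. For $p\ge4$ we have $\|\kappa\|_p\le C\ep^{1/2-1/p}\le C\ep^{1/4}$, and the bound for smaller $p$ follows.
\end{proof}

We write $V^*_t=\sup_{t_0\le s\le t}|V_s|$ for a process $V$. For a vector martingale, $[\,\cdot\,]$ denotes the sum of the quadratic variations of its coordinates.

\begin{lemma}\label{lem:M}
Let $p\ge2$ and $\sup_I\|\eta_s\|_p<\infty$. For every stopping time $\tau$ with values in $I$ and every $A\in\cF_{t_0}$,
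\[
\|\one_A[M]_\tau^{1/2}\|_p\le C_p\|\one_AU^*_\tau\|_p+C_p\Big\|\one_A\Big(\int_{t_0}^\tau|U_s||\eta_s|ds\Big)^{1/2}\Big\|_p.
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to $|U|^2$ and discard the terms $-|U_{t_0}|^2$ and $-2\lambda\int|U|^2ds$. We get
\[
[M]_\tau\le|U_\tau|^2+2\int_{t_0}^\tau|U_s||\eta_s|ds-2\int_{t_0}^\tau\langle U_{s-},dM_s\rangle.
\]
By the BDG inequality, the last term multiplied by $\one_A$ has $L^{p/2}$ norm at most
\[
C_p\|\one_AU^*_\tau\|_p\,\|\one_A[M]_\tau^{1/2}\|_p.
\]
Both factors are finite, and Young's inequality finishes the proof.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:main}}
We first prove a local estimate, in the setting of Section \ref{sec:set}.

\begin{lemma}\label{lem:local}
For each $p\ge2$ there is an event $G\in\cF_{t_1}$ such that $\PP(G^c)\le C_q|I|^q$ for every $q\ge1$, and
\[
\Big\|\one_{A\cap G}\sup_I|Z|\Big\|_p\le C\big(\|\one_AZ_{t_0}\|_p+\sqrt\ep\big)\quad\text{for all }A\in\cF_{t_0}.
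\]
\end{lemma}

\begin{proof}
Let $w_t=\Gamma_t^K+\Theta_t^2$, where $K\ge kp$ is large. We have $\lambda|U|=\Theta\zeta$. Since $\sqrt\ep\le1\wedge\zeta$, we also have $|U|\le\Theta\zeta$ and $|U|\le\Theta\zeta^2$. Together with A1, this gives
\begin{equation}\label{drift}
\begin{gathered}
|U||\eta|\le Cw\zeta^2,\\
\langle Z+U,D+\lambda U\rangle\le\langle Z,D\rangle+|U||D|+\lambda|U|(|Z|+|U|)\le Cw\zeta^2.
\end{gathered}
\end{equation}
For $\delta\in(0,1]$, to be chosen below, put
\[
\tau=t_1\wedge\inf\Big\{t\in I:\int_{t_0}^tw_sds\ge\delta\Big\},\qquad G=\Big\{\int_Iw_sds<\delta\Big\}.
\]
On $G$ we have $\tau=t_1$. Markov's inequality, \eqref{mq} and Proposition \ref{prop:U} give $\PP(G^c)\le C_q\delta^{-q}|I|^q$.

In the rest of this proof $\|\cdot\|$ stands for $\|\one_A\,\cdot\,\|_p$, and constants do not depend on $\delta$. Let $Q=\|\zeta^*_\tau\|$, which is finite by \eqref{a1}. From \eqref{kappa} and $\kappa\le\delta+\kappa^2/\delta$ we obtain
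\begin{equation}\label{l1}
\|U^*_\tau\|\le\delta Q+\delta^{-1}\|\kappa\|_{4p}^2\|\zeta^*_{t_1}\|_{2p}\le\delta Q+C\delta^{-1}\sqrt\ep.
\end{equation}
Lemma \ref{lem:M} and \eqref{drift} give
\begin{equation}\label{l2}
\|[M]^{1/2}_\tau\|\le C\|U^*_\tau\|+C\sqrt\delta\,Q.
\end{equation}
For $j=2$ and $j=p$ we have $\int_{t_0}^\tau\Gamma_s^{kj}|Z_s|^jds\le\delta(\zeta^*_\tau)^j$. So the BDG inequality, \eqref{kunita} and A1 give
\begin{equation}\label{l3}
\|[S]^{1/2}_\tau\|\le C\|S^*_\tau\|\le C\delta^{1/p}Q.
\end{equation}

Let $V=Z+U$. By \eqref{ZU}, \eqref{drift} and It\^o's formula, for $t\le\tau$,
\[
|V_t|^2\le|V_{t_0}|^2+C\delta(\zeta^*_\tau)^2+[S+M]_\tau+2\int_{t_0}^t\langle V_{s-},d(S+M)_s\rangle.
\]
Take the supremum over $t\le\tau$, and then the $L^{p/2}$ norm on $A$. By the BDG inequality, the stochastic integral contributes at most $C\|V^*_\tau\|\,\|[S+M]^{1/2}_\tau\|$. Young's inequality then gives
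\[
\|V^*_\tau\|\le C\big(\|Z_{t_0}\|+\|U^*_\tau\|+\sqrt\delta\,Q+\|[S]^{1/2}_\tau\|+\|[M]^{1/2}_\tau\|\big).
\]
Since $\zeta\le\sqrt\ep+|V|+|U|$, it follows from \eqref{l1}--\eqref{l3} that
\[
Q\le C\big(\|Z_{t_0}\|+\delta^{-1}\sqrt\ep+\delta^{1/p}Q\big).
\]
Choosing $\delta$ with $C\delta^{1/p}\le1/2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an integer $J\ge T$, put $s_j=jT/J$ and $I_j=[s_j,s_{j+1}]$. Let $\mathcal E=\sup_{t\le T}|X_t-\bar X_t|$. The constants below do not depend on $J$.

\textbf{Part (i).} Apply Lemma \ref{lem:local} on each $I_j$, with $\xi=\bar X$ and $p=2$, and call the resulting events $G_j$. Set $A_j=\bigcap_{i<j}G_i\in\cF_{s_j}$ and
\[
a_j=\Big\|\one_{A_j}\sup_{t\le s_j}|X_t-\bar X_t|\Big\|_2.
\]
Then $a_0=0$ and $a_{j+1}\le a_j+C(a_j+\sqrt\ep)$. Hence $a_J\le C_0^J\sqrt\ep$ for some $C_0\ge2$. Since $\PP(A_J^c)\le C_qJ^{-q}$ for every $q$, we get
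\[
\PP(\mathcal E>r\sqrt\ep)\le C_0^{2J}r^{-2}+C_qJ^{-q}.
\]
For large $r$, take $J=\lfloor\log r/(2\log C_0)\rfloor$. This proves (i); the remaining values of $r$ are covered by increasing $C$.

\textbf{Part (ii).} Let $\xi^j$ solve \eqref{ave} from time $s_j$, with $\xi^j_{s_j}=X_{s_j}$. Thus $\xi^0=\bar X$. By assumption M, the bounds \eqref{mq} hold on $I_j$ uniformly in $j$, $J$ and $\ep$. Put
\[
e_j=\sup_{I_j}|X-\xi^j|,\qquad d_j=\sup_{s_{j+1}\le t\le T}|\xi^{j+1}_t-\xi^j_t|.
\]
For $t\in I_i$ we have $X_t-\bar X_t=X_t-\xi^i_t+\sum_{j<i}(\xi^{j+1}_t-\xi^j_t)$. Hence $\mathcal E\le\sum_{j<J}(e_j+d_j)$.

Fix $p\ge2$, and apply Lemma \ref{lem:local} to $\xi^j$ with exponent $2p$. We obtain events $G_j\in\cF_{s_{j+1}}$ with
\[
\|\one_{G_j}e_j\|_{2p}\le C\sqrt\ep,\qquad\PP(G_j^c)\le CJ^{-p-1}.
\]
Conditioning on $\cF_{s_{j+1}}$ and using \eqref{stab}, we find
\[
\|\one_{G_j}d_j\|_p\le C\big\|\one_{G_j}\Lambda(X_{s_{j+1}},\xi^j_{s_{j+1}})^Ke_j\big\|_p\le C\sqrt\ep.
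\]
So the $L^p$ norm of $\mathcal E$ on $\bigcap_jG_j$ is at most $CJ\sqrt\ep$, and
\[
\PP(\mathcal E>r\sqrt\ep)\le C(J/r)^p+CJ^{-p}.
\]
Taking $J=\lceil\sqrt r\,\rceil$ gives $\PP(\mathcal E>r\sqrt\ep)\le Cr^{-p/2}$ for $r\ge1\vee T^2$. Since $p$ is arbitrary, every moment of $\mathcal E/\sqrt\ep$ is bounded uniformly in $\ep$.

\textbf{Part (iii).} Now let $\xi^j$ solve \eqref{ave} from the integer time $j$, with $\xi^j_j=X_j$. The proof of (ii) applies on $[j,j+1]$, and its constants depend on $(X,Y)$ only through the moment bounds. Therefore
\[
\sup_{j\ge0}\Big\|\sup_{j\le t\le j+1}|X_t-\xi^j_t|\Big\|_{2p}\le C\sqrt\ep.
\]
For $t\in[i,i+1]$, we condition on $\cF_{j+1}$ and use \eqref{contr} and H\"older's inequality to get
\[
\|X_t-\bar X_t\|_p\le\|X_t-\xi^i_t\|_p+\sum_{j<i}\|\xi^{j+1}_t-\xi^j_t\|_p\le C\sqrt\ep\Big(1+\sum_{l\ge0}\varrho(l)\Big).
\]
The series converges, which proves (iii).
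\end{proof}

\subsection{Proof of Theorem \ref{thm:mono}}
Assumptions A1, A2 and B1 are immediate. We check B2, B3, M and \eqref{stab}.

We use the theorem of Gy\"ongy and Krylov \cite{GK} in the following form. Consider an equation with continuous coefficients $(F,\Sigma,H)$, where $H$ takes values in $L^2(\nu)$. It has a unique strong solution if
\[
2\langle F(u)-F(u'),u-u'\rangle+|\Sigma(u)-\Sigma(u')|^2+\|H(u)-H(u')\|^2_{\nu,2}\le C_l|u-u'|^2
\]
for $|u|,|u'|\le l$ and every $l$, and if $2\langle F(u),u\rangle+|\Sigma(u)|^2+\|H(u)\|^2_{\nu,2}\le C\Lambda(u)^2$. Note that \eqref{m3} and the continuity of $f$ imply the continuity of $g$ and $h_2$.

\textbf{Step 1: solutions and moments.} The theorem just quoted applies to \eqref{frozen}. It also applies to \eqref{sys} when $b(x,y)$ is replaced by $b(x,\pi_ly)$, where $\pi_l$ is the projection onto the ball of radius $l$.

Let $\mathcal L_2^x$ be the generator of \eqref{frozen}. Taylor's formula, \eqref{m4}, \eqref{m5} and $\vartheta<1$ give, for $p\ge2$,
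\begin{align*}
\mathcal L_2^x|y|^p&\le p|y|^{p-2}\langle f,y\rangle+C|y|^{p-2}\big(|g|^2+\|h_2\|_{\nu_2,2}^2\big)+C\|h_2\|_{\nu_2,p}^p\\
&\le C-\beta|y|^p,
\end{align*}
uniformly in $x$. The case $p=2$ shows that, for fixed $\ep$, the fast component of the truncated system leaves the ball of radius $l$ before time $T$ with probability $O(l^{-2})$. Letting $l\to\infty$, we obtain a unique strong solution of \eqref{sys}.

The same inequality bounds both $\EE|Y_t|^p$ and $\EE|Y^{x,y_0}_t|^p$ by $|y_0|^p+C$, for all $t,x,y_0$ and $\ep$. The frozen process is Feller by B1, so the Krylov--Bogoliubov argument gives an invariant measure $\mu^x$ with $\int|y|^p\mu^x(dy)\le C$. Thus B2 holds with weights that do not involve $x$. By Proposition \ref{prop:mix} the same is true of B3, with $\rho(t)=Ce^{-\gamma t}$. By \eqref{m3}, it is also true of \eqref{cont}.

The generator of the slow equation maps $|x|^p$ to a function bounded above by $C(|x|^p+\Lambda(y)^{kp/2})$. Gronwall's inequality now gives the first bound in \eqref{mom}.

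\textbf{Step 2: the averaged equation.} Let $v_j=v(j,x_1,\cdot)$, so that $v_0=b(x_1,\cdot)$. By \eqref{erg}, $\int v_jd\mu^{x_2}\to\bar b(x_1)$. The invariance of $\mu^{x_2}$ gives
\begin{align*}
\int b(x_1,y)\mu^{x_2}(dy)-\bar b(x_1)&=\sum_{j\ge0}\int(v_j-v_{j+1})d\mu^{x_2}\\
&=\sum_{j\ge0}\int\EE\big[v_j(Y^{x_2,y}_1)-v_j(Y^{x_1,y}_1)\big]\mu^{x_2}(dy).
\end{align*}
By Step 1, \eqref{m2} and the Cauchy--Schwarz inequality, the $j$-th term has norm at most $Ce^{-\gamma j}|x_1-x_2|$. Hence
\[
\Big|\bar b(x_1)-\bar b(x_2)-\int\big(b(x_1,y)-b(x_2,y)\big)\mu^{x_2}(dy)\Big|\le C|x_1-x_2|.
\]
It follows by dominated convergence that $\bar b$ is continuous, and by \eqref{m1} that
\[
\langle\bar b(x_1)-\bar b(x_2),x_1-x_2\rangle\le C|x_1-x_2|^2.
\]
So \eqref{ave} has a unique strong solution. Apply It\^o's formula to $|\bar X^x|^p$ and to $|\bar X^{x_1}-\bar X^{x_2}|^p$. Since $\sigma$ and $h_1$ are Lipschitz, the BDG and Gronwall inequalities give the second bound in \eqref{mom}, and \eqref{stab} with $K=0$. Theorem \ref{thm:main}(ii) now applies. \qed

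\subsection{Proof of Theorem \ref{thm:lip}}
We use the notation of Sections 3 and 4 with $I=[0,T]$ and $\xi=\bar X$. Formulas \eqref{U}--\eqref{ZU} and Lemma \ref{lem:M} remain valid, since they use only $\sup_I\|\eta_s\|_p<\infty$.

\textbf{Step 1: a priori bounds.} Condition D, the Lipschitz conditions and Young's inequality give, for some $\gamma>0$,
\begin{gather}
\cD(x_1,y_1;x_2,y_2)\le-\gamma|y_1-y_2|^2+C|x_1-x_2|^2,\label{joint}\\
2\langle f(x,y),y\rangle+|g(x,y)|^2+\|h_2(x,y)\|_{\nu_2,2}^2\le-\gamma|y|^2+C\Lambda(x)^2.\label{lyap}
\end{gather}
By \eqref{joint},
\[
\EE|Y^{x_1,y_1}_t-Y^{x_2,y_2}_t|^2\le e^{-\gamma t}|y_1-y_2|^2+C|x_1-x_2|^2.
\]
Together with \eqref{lyap}, this shows that $\mu^x$ exists, is unique, and has second moment at most $C\Lambda(x)^2$. It also shows that $\bar b$ is Lipschitz and that
\begin{equation}\label{erg2}
|v(t,x,y)-\bar b(x)|\le Ce^{-\gamma t/2}\Lambda(x,y).
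\end{equation}

Write $\EE_t=\EE[\,\cdot\mid\cF_t]$, and let $t\le u\le s\le T$. By \eqref{lyap},
\[
\EE_t|Y_u|^2\le|Y_t|^2+C\sup_{t\le r\le u}\EE_t\Lambda(X_r)^2.
\]
The slow coefficients have linear growth, so Gronwall's inequality gives $\EE_t\Gamma_u^2\le C\Gamma_t^2$. In particular the moment bound on $Y$ holds for $p=2$ as well. The equations for $\bar X$ and $Z$ then give
\begin{equation}\label{inc}
\EE_t|\bar X_s-\bar X_u|^2\le C(s-u)\Gamma_t^2,\qquad\EE_t|Z_u|^2\le C|Z_t|^2+C(u-t)^2\Gamma_t^2.
\end{equation}

From $\sup_t\|Y_t\|_p\le C$ and \eqref{kunita} we get $\|X^*_T\|_p+\|\bar X^*_T\|_p\le C$. On any time interval of length $\ep$, Kunita's and Gronwall's inequalities for the fast equation bound $\EE\sup|Y|^p$ by $C$. Summing over such intervals gives $\|\Gamma^*_T\|_p\le C\ep^{-1/p}$.

\textbf{Step 2: the corrector.} Fix $t<s$. Let $\hat Y$ solve the fast equation on $[t,s]$ in the filtration $(\cH_u)$, with $X$ replaced by $\bar X_s$ and with $\hat Y_t=Y_t$. By \eqref{joint} and \eqref{inc},
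\begin{align*}
\EE_t|Y_s-\hat Y_s|^2&\le\frac C\ep\int_t^se^{-\gamma(s-u)/\ep}\,\EE_t|X_u-\bar X_s|^2du\\
&\le C|Z_t|^2+C\big(\ep+(s-t)^2\big)\Gamma_t^2.
\end{align*}
Also $\EE[b(\bar X_s,\hat Y_s)\mid\cH_t]=v((s-t)/\ep,\bar X_s,Y_t)$. Since $b$ is Lipschitz, \eqref{erg2} gives
\[
|\EE_t\eta_s|\le C|Z_t|+C\big(e^{-\gamma(s-t)/(2\ep)}+\sqrt\ep+s-t\big)\Gamma_t.
\]
Integrating against $e^{-\lambda(s-t)}ds$, we obtain
\begin{equation}\label{Ulip}
|U_t|\le C\sqrt\ep\,|Z_t|+C\ep\Gamma_t.
\end{equation}
By right continuity this holds almost surely for all $t$. Hence $\|U^*_T\|_p\le C\sqrt\ep$, by Step 1.

\textbf{Step 3: conclusion.} We have $|\eta|\le C\Gamma$ and $|D|\le C|Z|$. So \eqref{Ulip} gives
\[
|U||\eta|\le C(|Z|^2+\ep\Gamma^2),\qquad|D+\lambda U|\le C(|Z|+\sqrt\ep\,\Gamma).
\]
In \eqref{ZU}, we estimate $M$ by the BDG inequality and Lemma \ref{lem:M}, and $S$ by \eqref{kunita}. The result is
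\[
\EE(Z^*_t)^p\le C\ep^{p/2}+C\int_0^t\EE|Z_s|^pds,\qquad t\le T.
\]
Gronwall's inequality gives \eqref{rate}. \qed

\section{Appendix: verification of the mixing condition}
We prove Proposition \ref{prop:mix}. The couplings used here are standard. Reflection coupling with a concave distance is used as in \cite{E,SWX}, and coupling by change of measure is due to \cite{ATW}. Fix $x$, and let $P_t$ be the semigroup of \eqref{frozen}.

\subsection{The dissipative case}
If $\theta=1$, then \eqref{hol}, B2 and the Cauchy--Schwarz inequality give
\begin{equation}\label{sync}
|v(t,x,y_1)-v(t,x,y_2)|\le C\Lambda(x,y_1,y_2)^K\|Y^{x,y_1}_t-Y^{x,y_2}_t\|_2.
\end{equation}
Under D the last norm is at most $e^{-\beta t/2}|y_1-y_2|$, which proves B3.

\subsection{Dissipativity at large distances}
Under E, the frozen process has the law of the solution of
\[
dY_t=f(x,Y_t)dt+\sqrt\beta\,dB_t+d\Pi_t,
\]
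where $B$ is a Wiener process in $\RR^m$ and $\Pi$ is an independent L\'evy process. In both couplings below, the two copies share $\Pi$ and stay together after they meet.

\textbf{Step 1: ergodicity.} Couple two solutions $Y,Y'$, started at $y,y'$, by reflecting $B$. Until they meet, $r_t=|Y_t-Y'_t|$ is continuous and its martingale part has quadratic variation $4\beta t$. Its drift is at most $Lr_t/2$, and at most $-\beta r_t$ when $r_t\ge R$.

Let $\psi(r)=1-e^{-cr}+\delta r$. For $r\le R$, the drift of $\psi(r_t)$ is at most
\[
ce^{-cr}(LR/2-2\beta c)+\delta LR/2.
\]
This is bounded by a negative constant if we take $c$ large and then $\delta>0$ small. For $r\ge R$ the drift is at most $-\beta\delta r$. Since $\psi(r)$ is comparable to $r$, we conclude that $\EE r_t\le Ce^{-\gamma t}|y-y'|$, with $C$ and $\gamma>0$ independent of $x$.

By \eqref{hol} and H\"older's inequality,
\[
\EE|b(x,Y_t)-b(x,Y'_t)|\le C\EE\big[\Lambda(x,Y_t,Y'_t)^{k+1}r_t^{\theta/2}\big]\le C\Lambda(x,y,y')^K(\EE r_t)^{\theta/2}.
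\]
Integrating in $y'$ against $\mu^x$ and decreasing $\gamma$, we obtain
\begin{equation}\label{erg3}
|v(t,x,y)-\bar b(x)|\le Ce^{-\gamma t}\Lambda(x,y)^K.
\end{equation}

\textbf{Step 2: smoothing.} Let $t\le1$ and $|y-y'|\le\sqrt t$. Drive $Y$ and $Y'$ by the same noises. Until they meet, give $Y'$ the additional drift $a(Y-Y')/|Y-Y'|$, where $a=e^{L/2}|y-y'|/t$. Then $dr_s\le(Lr_s/2-a)ds$, so $Y_t=Y'_t$.

Let $\mathcal R$ be the Girsanov density that absorbs the additional drift into $B$. It does not change the law of $\Pi$, and
\[
\EE(\mathcal R-1)^2\le e^{a^2t/\beta}-1\le C|y-y'|^2/t.
\]
For $\varphi$ of polynomial growth and any constant vector $c$, we have
\[
P_t\varphi(y')-P_t\varphi(y)=\EE[(\mathcal R-1)(\varphi(Y_t)-c)].
\]
Subdividing the segment $[y_1,y_2]$, we deduce that for all $y_1,y_2$ and $t\le1$,
\begin{equation}\label{grad}
|P_t\varphi(y_1)-P_t\varphi(y_2)|\le\frac{C|y_1-y_2|}{\sqrt t}\sup_{y\in[y_1,y_2]}\inf_c\|\varphi(Y^{x,y}_t)-c\|_2.
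\end{equation}

\textbf{Step 3: conclusion.} For $t>1$, apply \eqref{grad} at time $1$, with $\varphi=v(t-1,x,\cdot)$ and $c=\bar b(x)$. By \eqref{erg3} and B2, the inequality of B3 holds with the factor $Ce^{-\gamma t}$.

For $t\le1$ and $\theta=1$, use \eqref{sync} and \eqref{cont}. For $t\le1$ and $\theta<1$, note that $f$ has polynomial growth by E, and that $g$ and $\|h_2\|_{\nu_2,2}$ have polynomial growth by B1. Hence $\EE|Y^{x,y}_t-y|^2\le Ct\Lambda(x,y)^K$. By \eqref{hol} and H\"older's inequality,
\[
\|b(x,Y^{x,y}_t)-b(x,y)\|_2\le Ct^{\theta/2}\Lambda(x,y)^K.
\]
Now \eqref{grad} with $\varphi=b(x,\cdot)$ gives the factor $Ct^{(\theta-1)/2}$. After decreasing $\gamma$ once more, this proves B3 with the stated $\rho$.

When $\theta=1$, the weights in both cases come only from B2 and \eqref{hol}. This proves the last assertion of Proposition \ref{prop:mix}. \qed

\end{document}
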